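\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\step}[1]{\smallskip\emph{#1}:}

\begin{document}

\title[Sizes of maximal symplectic partial spreads]
{On the sizes of maximal symplectic partial spreads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $q$ and $m$, every integer between $cr\log r$ and $r^2-cr^{3/2}$ is
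shown to be the size of a maximal symplectic partial spread of an
$\Sp(4m,q)$-space, where $r=q^m$ and $c$ is an absolute constant. A stability
theorem in dimension $4$ and characteristic $2$ shows that the exponent $3/2$
cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

Few integers are known to be sizes of maximal symplectic partial spreads in
dimension $>4$. Most of them can be found in Kantor's paper \cite{Ka}, whose main
theorem provides the size $q^{2m}-q^m+(2,q-1)$ in every $\Sp(4m,q)$-space. His
example is obtained by deleting $q^m+1$ members of a desarguesian spread. He asked
whether several such subsets can be deleted \cite[Remarks~3.3]{Ka}, and pointed
out that computer searches produce whole intervals of sizes that no construction
explains.

Write $r=q^m$, so that a spread has size $r^2+1$. We will show that \emph{every}
integer between $cr\log r$ and $r^2-cr^{3/2}$ is a size, for an absolute constant
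$c$ and all $q$ and $m$ (Theorem~\ref{main}). This accounts for all but a
proportion $O(r^{-1/2})$ of the conceivable sizes, whether it is the field or the
dimension that grows. We know of no earlier general construction of intervals
in dimension $>4$. In dimension $4$, R\"o\ss ing and Storme \cite{RS} obtained
roughly the interval $[q^2/10,9q^2/10]$ for even $q$, and there is an interval
for odd $q$ in \cite{PRS}. Other $4$-dimensional families are in \cite{CDFS,Th}.

The upper end of our interval reflects a real obstruction. For even $q$ it was
known that an $\Sp(4,q)$-space has no maximal symplectic partial spread of size
strictly between $q^2-q+1$ and $q^2+1$ \cite{BDS,KM}. We will see that any
symplectic partial spread of size at least $q^2+1-q^{3/2}/100$ in that space is
almost contained in a spread (Theorem~\ref{stability}). It follows that most
integers in this range are not sizes. In higher dimensions we only have a weaker
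result of this sort (Proposition~\ref{nets}). Table~\ref{summary} lists the
results.

\begin{table}[ht]
\caption{Sizes $k$ of maximal symplectic partial spreads over $\F_q$, where $r=q^m$}
\label{summary}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|l|c|}
\hline
Dimension & $q$ & Result & Reference\\
\hline\hline
$4m$ & any & all $k$ with $cr\log r\le k\le r^2-cr^{3/2}$ occur & \ref{main}\\
\hline
$4$ & even & if $k\ge q^2+1-q^{3/2}/100$ then $k=q^2+1-sq+u$ & \ref{stability}\\
 & & with $0\le s\le\sqrt q/50$ and $0\le u\le s(s-1)$ & \\
\hline
$2n$ & even & $k=q^n+1$ or $k<q^n+1-(3q^n/8)^{1/3}$ & \ref{nets}\\
\hline
\end{tabular}
\end{table}

Our partial spreads arise by deleting many circles from a desarguesian spread.
Using two families of circles, one of which makes fine adjustments to the size,
is an idea from \cite{RS} that goes back to work on blocking sets \cite{Six}.
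Random choices were used for maximal partial spreads of projective spaces in
\cite{GS}. The additional ingredients here are a family of $r^2$ compatible
circles, which allows us to delete nearly the entire spread in any
characteristic, and two devices for making exact adjustments in the presence of
many random circles. A theorem on directions \cite{BBBSS,Ba} handles maximality
over the subfield $\F_q$ of $\F_r$.

When $q$ is prime, each of our partial spreads yields a weakly unextendible set
of mutually unbiased bases of $\mathbb C^{r^2}$ of the same size \cite{MBGW,Th}.

\section{Background}

Throughout, $q$ is a prime power, logarithms are natural, and implied constants
are absolute. A \emph{symplectic partial spread} of an $\Sp(2n,q)$-space is a set
of totally isotropic (t.i.) $n$-spaces that pairwise intersect in $0$. It is
\emph{maximal} if every t.i.\ $n$-space meets one of its members nontrivially, and
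it is a \emph{spread} if its size is $q^n+1$.

\para{Directions.}
For an additive map $M\colon\F_Q\to\F_Q$ let
$\Delta(M):=\{M(x)/x\mid x\ne0\}$. By \cite{BBBSS,Ba}, either $M$ is
$\F_Q$-linear, or $|\Delta(M)|>Q/2$, or $M$ is linear over a proper subfield $\F_s$
such that $|\Delta(M)|>Q/s$. A proper subfield of $\F_{r^2}$ other than $\F_r$ has
order at most $r^{2/3}$. Thus, for $Q=r^2$ and $r\ge3$,
\begin{equation}\label{directions}
|\Delta(M)|>r^{4/3}\quad\text{if $M$ is not $\F_r$-linear.}
\end{equation}

\para{Random selections.}
Let $X$ be a sum of independent $\{0,1\}$-valued random variables. Chernoff's
bounds state that $\Pr(X\le\mu/2)\le e^{-\mu/8}$ if $X$ has mean at least $\mu$,
and $\Pr(X\ge2\mu)\le e^{-\mu/3}$ if $X$ has mean at most $\mu$.

\begin{lemma}\label{cover}
Select members of a finite family of sets independently, with arbitrary
probabilities, and call a point \emph{uncovered} if it is in no selected set. Let
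$Y$ be a finite set meeting each member of the family in at most $d$ points,
where $d\ge1$. Assume that each point of $Y$ is uncovered with probability at
least $\rho$, and put $\mu=\rho|Y|/d$. Then $Y$ has no uncovered point with
probability at most $e^{-\mu}$, and has at most $\mu/2$ uncovered points with
probability at most $e^{-\mu/8}$.
\end{lemma}

\begin{proof}
Repeat the following as long as possible. Take a point $y\in Y$ that has not been
discarded, and examine the unexamined sets containing $y$ one at a time. On
finding a selected set, stop and discard its points. If none is found then $y$ is
uncovered, and we discard $y$. There are at least $|Y|/d$ stages. Whatever
happened earlier, a stage produces an uncovered point with probability at least
$\rho$. Hence the number of uncovered points stochastically dominates a binomial
variable with parameters $\lceil|Y|/d\rceil$ and $\rho$.
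\end{proof}

\para{Intervals.}
We will join intervals by means of the following observation:
\begin{equation}\label{join}
\text{if $k_i-k_{i+1}\le\Lambda$ for $0\le i<e$, where $\Lambda\ge0$, then }
[k_e,k_0]\subseteq\bigcup_{i=0}^e\,[k_i-\Lambda,k_i].
\end{equation}
(Given $k$, use the last $i$ such that $k_i\ge k$.)

\section{Maximal partial $\Sp(4m,q)$-spreads and circles}\label{circles}

The main result of this paper is

\begin{theorem}\label{main}
There is an absolute constant $c$ such that, for any $q$ and $m\ge1$, an
$\Sp(4m,q)$-space has a maximal symplectic partial spread of size $k$ for every
integer $k$ satisfying
\[
cr\log r\le k\le r^2-cr^{3/2},\qquad\text{where } r=q^m.
\]
\end{theorem}

This section turns the theorem into a problem about covering a plane by circles.
That problem is solved in Sections~\ref{large} and~\ref{small}. We assume that
$r\ge3$, and write $g=(2,q-1)$.

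As in \cite{Ka}, let $K=\F_q\subseteq E=\F_r\subset F=\F_{r^2}$, let
$T\colon F\to K$ be the trace, and give the $K$-space $F^2$ the alternating form
$T(xy'-x'y)$. Write $\bar x=x^r$ and $N(x)=x\bar x$. Every $2m$-space meeting
$[x=0]$ trivially is the graph $[y=M(x)]$ of a $K$-linear map $M\colon F\to F$.
Let $\cM$ be the set of these maps that are not $E$-linear. Then
\begin{equation}\label{count maps}
|\cM|\le q^{4m^2}\le\exp(6\log^2r).
\end{equation}
The $E$-linear maps are $x\mapsto ax+\lambda\bar x$ with $a,\lambda\in F$, and the
graph of such a map is t.i.\ precisely when $\lambda\in E$. Put
\[
U(a,\lambda):=[y=ax+\lambda\bar x],\qquad a\in F,\ \lambda\in E.
\]
Together with $[x=0]$, the subspaces $U(a,0)$ form a desarguesian spread. Since
$\bar x/x$ ranges over all elements of norm $1$,
\begin{equation}\label{meet}
U(a,\lambda)\cap U(b,\kappa)\ne0\iff N(a-b)=(\lambda-\kappa)^2 .
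\end{equation}

We call the elements of $F$ \emph{points}. A \emph{circle} with \emph{center} $b$
is a set
\[
C(b,\lambda):=\{a\in F\mid N(a-b)=\lambda^2\},\qquad\lambda\in E^*.
\]
It has $r+1$ points and $g$ \emph{lifts} $U(b,\pm\lambda)$. By \eqref{meet}, a lift
meets $U(a,0)$ nontrivially if and only if $a$ is on the circle. There are fewer
than $r^3$ circles. The \emph{unit circles} are the circles $C(b):=C(b,1)$.

Two different sets of the form $\{a\mid N(a-b)=s\}$ have at most two common
points, as is seen by subtracting their equations. In particular, each point is
on $r+1$ unit circles, while two points are on at most two.

Two different circles \emph{touch} if a lift of one meets a lift of the other
nontrivially. In that case they have a common point, namely $y/x$ for a common
nonzero vector $(x,y)$ of the lifts. Unit circles $C(a)$ and $C(b)$ touch if and
only if $q$ is odd and $N(a-b)=4$. Hence at most $r+1$ unit circles touch $C(b)$,
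and at most two of them contain any given point other than $b$.

A set $\cC$ of circles is \emph{admissible} if any two of its members that touch
are both unit circles. A member touching no other member is \emph{isolated}. Let
$S(\cC)$ be the set of points on no member of $\cC$. For admissible $\cC$, let
$\Sigma(\cC)$ consist of
\begin{itemize}
\item $[x=0]$ and all $U(a,0)$ with $a\in S(\cC)$,
\item all $U(b,1)$ with $C(b)\in\cC$, and
\item all lifts of isolated members of $\cC$.
\end{itemize}
By \eqref{meet} this is a symplectic partial spread. If $\cC$ has $\iota$ isolated
members then its size is
\begin{equation}\label{size}
\sigma(\cC):=1+|S(\cC)|+|\cC|+(g-1)\iota .
\end{equation}
Suppose that $C\notin\cC$, that $\cC\cup\{C\}$ is admissible, and that $C$ touches
$\tau$ members of $\cC$. Then
\begin{equation}\label{change}
\sigma(\cC)-\sigma(\cC\cup\{C\})\
\begin{cases}
=|C\cap S(\cC)|-g&\text{if }\tau=0,\\
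\le|C\cap S(\cC)|+\tau&\text{in all cases.}
\end{cases}
\end{equation}

\begin{lemma}\label{maximal}
Let $\cC$ be admissible. Then $\Sigma(\cC)$ is maximal provided that
\begin{itemize}
\item[\rm(i)] every circle not in $\cC$ meets $S(\cC)$, and
\item[\rm(ii)] either every $\Delta(M)$, $M\in\cM$, meets $S(\cC)$, or every
$\Delta(M)$, $M\in\cM$, contains the center of a unit circle in $\cC$.
\end{itemize}
\end{lemma}

\begin{proof}
We must show that each t.i.\ subspace $X=[y=M(x)]$ meets a member of $\Sigma(\cC)$
nontrivially, and may assume that $X\notin\Sigma(\cC)$.

If $X=U(a,0)$ then $a$ is on a member of $\cC$, and that member has a lift in
$\Sigma(\cC)$. If $X$ is a lift of a circle not in $\cC$, use (i). If $X$ is a lift
of a circle in $\cC$, then $X=U(b,-1)$ where $C(b)$ touches some $C(b')\in\cC$. Now
$N(b-b')=4$, so that $X$ meets $U(b',1)$.

This leaves the case $M\in\cM$. Then $M'\colon x\mapsto M(x)-\bar x$ is also in
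$\cM$. Since $X$ meets $U(a,0)$ for all $a\in\Delta(M)$, and $U(b,1)$ for all
$b\in\Delta(M')$, we can use (ii).
\end{proof}

\begin{example}\label{concentric}
Let $\cC$ consist of $s$ circles with center $0$, where $1\le s\le r^{4/3}/(r+1)$.
Then (i) holds since $2s<r+1$, and (ii) holds by \eqref{directions}. We obtain a
maximal symplectic partial spread of size $r^2+1-s(r+1-g)$. For $s=1$ this is the
size in \cite[Theorem~3.1]{Ka}, and larger $s$ already answer the question
mentioned in the Introduction.
\end{example}

\section{Large partial spreads}\label{large}

In this section and the next, a \emph{size} is the size of a maximal symplectic
partial spread of the above space, and $r$ is larger than a suitable absolute
constant.

\begin{proposition}\label{large sizes}
There is an absolute constant $c$ such that every integer between $r^2/\log^4r$ and
$r^2-cr^{3/2}$ is a size.
\end{proposition}

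For $s,\beta\in E^*$ put
\[
Z_s:=\{a\in F\mid N(a)=s\},\qquad \Gamma:=Z_1,\qquad
\cO_\beta:=\{C(b)\mid N(b)=\beta\}.
\]
Then $Z_s$ is a circle when $s$ is a square in $E$. A nonzero point is on at most
two members of $\cO_\beta$. We say that $\cO_\beta$ \emph{meets} $Z_s$ if one of its
members does. Multiplication by the group $\Gamma$ shows that the members of
$\cO_\beta$ then cover $Z_s$.

Let $A_0:=\{(z+z^{-1})^2\mid z\in\Gamma,\ z^4\ne1\}$. For each $s\in A_0$ choose such
a $z$ and put $\gamma_s:=z^2$. Then $s=N(1+\gamma_s)$ is a square in $E$ other than
$0$ and $4$, and $s$ determines $\{\gamma_s,\gamma_s^{-1}\}$. The points of $Z_s$ are
$x+\gamma_sx$ with $x\in\Gamma$, and the members of $\cO_1$ on such a point are
$C(x)$ and $C(\gamma_sx)$. Consequently, for $J\subseteq\Gamma$ and $s\in A_0$,
\begin{equation}\label{covered}
\Big|Z_s\cap\bigcup_{b\in J}C(b)\Big|=2|J|-|J\cap\gamma_sJ| .
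\end{equation}

Let $B_0$ be the set of squares $s\in E^*$ such that $\cO_1$ does not meet $Z_s$. If
a square $s\in E^*$ is not in $B_0$, then $s=(z+z^{-1})^2$ for some $z$ in an
extension field with $z^2\in\Gamma$. Since $z+z^{-1}\in E$, either $z\in\Gamma$, or
$z\in E$ and $z^2=\pm1$. Thus $s\in A_0\cup\{4\}$. It follows that both $A_0$ and
$B_0$ have $r/(2g)+O(1)\ge r/5$ elements.

The calculation behind the next lemma is in Appendix~\ref{orbits appendix}. Put
$t_1:=\lceil30\log\log r\rceil$.

\begin{lemma}\label{orbits}
For $1\le t\le t_1$ there are distinct $\beta_1,\dots,\beta_t\in E-\{0,1\}$ with the
following properties, where $\nu(s)$ is the number of $i$ such that
$\cO_{\beta_i}$ meets $Z_s$.
\begin{itemize}
\item[\rm(i)] Each of $A_0$ and $B_0$ has at least $3^{-t}r/5$ elements $s$ with
$\nu(s)=0$.
\item[\rm(ii)] $\sum_{s\in E^*}2^{-\nu(s)}\le(4/5)^tr$.
\end{itemize}
\end{lemma}

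\begin{proof}[Proof of Proposition~\ref{large sizes}]
For $1\le t\le t_1$ we will obtain all sizes $k$ such that
\begin{equation}\label{range t}
4(4/5)^tr^2\le k\le r^2-O(3^{t/2}r^{3/2}).
\end{equation}
This suffices: $t=10$ handles $k\ge r^2/2$, while $t=t_1$ handles
$r^2/\log^4r\le k\le r^2/2$.

Let $n:=\lceil3^{-t}r/5\rceil$, so that $n=r^{1-o(1)}$. Use Lemma~\ref{orbits} to
choose $\beta_1,\dots,\beta_t$ and $n$-element sets $A\subseteq A_0$ and
$B\subseteq B_0$ on which $\nu$ vanishes. The circles $Z_s$, $s\in A\cup B$, are
disjoint from one another and from the members of each $\cO_{\beta_i}$. They touch
no member of $\cO_1$: this is clear for $s\in B$, while for $s=\lambda^2\in A$
touching would require $(\lambda\pm1)^2=1$ and hence $s\in\{0,4\}$.

\step{Selection}
Independently select each member of $\cO_{\beta_1},\dots,\cO_{\beta_t}$ and each
$Z_s$, $s\in A\cup B$, with probability $1/2$, and each member of $\cO_1$ with
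probability $p:=\sqrt n/(10r)$. Let $J$ be the set of centers of the selected
members of $\cO_1$. Put $j:=|J|$, and $d_s:=|J\cap\gamma_sJ|$ for $s\in A$. We claim
that the following can hold simultaneously.
\begin{itemize}
\item[(a)] Each circle $C$ has a point on no selected circle other than $C$, and
each $\Delta(M)$, $M\in\cM$, has a point on no selected circle.
\item[(b)] $\sqrt n/20\le j\le\sqrt n/4$, and each of $A$ and $B$ has at least $n/4$
elements $s$ for which $Z_s$ is selected.
\item[(c)] There are at least $n^2/(800r)$ selected circles $Z_s$ with $s\in A$ and
$d_s=1$.
\item[(d)] The selected members of $\cO_{\beta_1},\dots,\cO_{\beta_t}$ cover all but
at most $3(4/5)^tr^2$ points.
\end{itemize}
A nonzero point is on at most $2t+3$ of the candidates, and so is uncovered with
probability at least $\rho:=2^{-2t-3}\ge(\log r)^{-50}$. Apply Lemma~\ref{cover} to
$C-\{0\}$ with $d=2$ (omitting $C$ from the family), and to $\Delta(M)-\{0\}$ with
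$d=r+1$. By \eqref{directions} and \eqref{count maps}, (a) fails with probability
at most
\[
r^3e^{-\rho r/2}+\exp(6\log^2r-\rho r^{1/3}/2)=o(1/r).
\]
By Chernoff's bounds, (b) also fails with probability $o(1/r)$.

For $s\in A$, the number $d_s$ counts those of the $r+1$ pairs $\{x,\gamma_sx\}$,
$x\in\Gamma$, that lie in $J$. These pairs are distinct since $\gamma_s^2\ne1$, and
each meets two others. Hence
\[
\Pr(d_s=1)\ge(r+1)p^2\big(1-2p-(r+1)p^2\big)\ge n/(200r).
\]
The number in (c) therefore has mean at least $n^2/(400r)$. It never exceeds $r$,
so (c) holds with probability at least $n^2/(800r^2)\ge1/r$.

A point of $Z_s$ is on at least $\nu(s)$ members of $\bigcup_i\cO_{\beta_i}$. By
Lemma~\ref{orbits}(ii), the number of points left over in (d) has mean at most
$1+(r+1)(4/5)^tr$. By Markov's inequality, (d) holds with probability at least
$1/2$. Since (c) and (d) are independent, the claim follows. Fix such a selection.

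\step{Sizes}
Let $\cD_0:=\{C(b)\mid b\in J\}$, and form $\cD_0\subset\cD_1\subset\dots\subset\cD_e$
by adjoining the selected members of $\cO_{\beta_1},\dots,\cO_{\beta_t}$ one at a
time. Put $h:=2j+\lceil(r+1)/j\rceil$. By (b), $h=O(3^{t/2}\sqrt r)=r^{1/2+o(1)}$.

At most $j^2/2\le n/32$ elements $s\in A$ have $d_s\ne0$. Thus, by (b) and (c), there
are more than $h$ selected circles $Z_s$ of each of three kinds: $s\in A$ with
$d_s=1$; $s\in A$ with $d_s=0$; and $s\in B$. Given integers $x,y$ with
$0\le y<2j\le x\le h$, let $\cZ$ consist of $y$, $x-y$ and $h-x$ selected circles of
these respective kinds. Then $\cD_i\cup\cZ$ is admissible, and by \eqref{change} and
\eqref{covered},
\[
\sigma(\cD_i\cup\cZ)=\sigma(\cD_i)-h(r+1-g)+2jx-y .
\]
Here $2jx-y$ takes every integer value from $4j^2$ to $2jh$, and
$2jh-4j^2\ge2(r+1)$. We therefore obtain every integer in $[k_i-2(r+1),k_i]$, where
\[
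k_i:=\sigma(\cD_i)-h(r+1-g)+2jh .
\]
By \eqref{change}, $k_i-k_{i+1}\le2(r+1)$. By \eqref{size} and (d), we have
$k_0\ge r^2-(j+h)(r+1)$ and $k_e\le4(4/5)^tr^2$. Now \eqref{join} produces the range
\eqref{range t}.

\step{Maximality}
Every set $\cD_i\cup\cZ$ consists of selected circles, so by (a) it satisfies the
hypotheses of Lemma~\ref{maximal}.
\end{proof}

\section{Small partial spreads}\label{small}

The circles used for adjustments in the last section were disjoint from most of
the random ones. This time we will let random circles cover them, except for
prescribed numbers of points.

\begin{proposition}\label{small sizes}
Every integer between $5000\,r\log r$ and $r^2/\log^4r$ is a size.
\end{proposition}

\begin{proof}
Put $\ell:=\log r$, $\Lambda:=r/\ell^3$ and $h:=\lceil\log_2r\rceil+80$. Let
$w_i:=\min(2^{i-1},\lfloor\Lambda/5\rfloor)$ for $1\le i\le h$. Every integer in
$[0,14\Lambda]$ is $\sum_{i\in I}w_i$ for some $I\subseteq\{1,\dots,h\}$.

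Greedily choose points $c_1,\dots,c_h$ with $N(c_i-c_j)\notin\{0,1,4\}$ for $i\ne j$,
and call the circles $C(c_i)$ \emph{switches}. No two switches touch, and no $c_i$
is on a switch. A unit circle is \emph{available} if it neither is nor touches a
switch. At most $h(r+2)$ unit circles are unavailable, and each point other than
$c_1,\dots,c_h$ is on at least $r+1-3h$ available circles.

We will select available circles in two rounds. In each round the choices are
independent and have probabilities at most $4\ell/r$. By Chernoff's bounds, each
round has the following property with probability $1-o(1)$:
\begin{itemize}
\item[($*$)] At most $8r\ell$ circles are selected, and no unit circle touches more
than $\Lambda/2$ of them.
\end{itemize}

\step{First round}
Select each available circle with probability $p_1$, where
$(1-p_1)^{r+1}=\ell^{-3}$; then $1/r\le p_1\le\ell/r$. Let $S_1$ be the set of
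uncovered points. With probability $1-o(1)$ the following hold.
\begin{itemize}
\item[(a)] Each $\Delta(M)$, $M\in\cM$, contains the center of a selected circle.
\item[(b)] Each circle $C$ has at least $\Lambda/4$ points on no selected circle
other than $C$.
\item[(c)] Each unit circle has at most $13\Lambda$ points in $S_1$.
\end{itemize}
Indeed, (a) fails with probability at most $\exp(6\ell^2-r^{1/3}/2)$, by
\eqref{directions} and \eqref{count maps}. By Lemma~\ref{cover} with $d=2$, (b) fails
with probability at most $r^3e^{-\Lambda/16}$. For (c), let
$u:=\lceil12\Lambda\rceil$. A set of $u$ points other than $c_1,\dots,c_h$ meets at
least $u(r+1-3h)-2\binom u2$ available circles. Since $p_1(u+3h)=o(1)$, it lies in
$S_1$ with probability at most $(2\ell^{-3})^u$. Hence (c) fails with probability at
most
\[
r^2\binom{r+1}{u}(2\ell^{-3})^u\le r^22^{-u}.
\]

Fix a selection satisfying ($*$) and (a)--(c). Applying (b) to the non-unit circles
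with center $0$, and summing (c) over all unit circles, we find that
\begin{equation}\label{S1}
r\Lambda/10\le|S_1|\le13r\Lambda .
\end{equation}
By (b), for each $i$ there is a set $P_i\subseteq S_1\cap C(c_i)$ of $w_i+g$ points
lying on no other switch. Let $P:=\bigcup_iP_i$, and let $R$ consist of the remaining
points of $S_1$ that are on switches. By (c), $|P|+|R|\le13\Lambda h=O(r/\ell^2)$.

\step{Second round}
The candidates are now the available circles that miss $P$. Select those meeting
$R$ with probability $4\ell/r$, and the others with probability $p_2$, where
$(1-p_2)^{r+1}=\rho:=80\ell/\Lambda$; then $p_2\le\ell/r$.

A point on no switch is on at most $2|R|=O(r/\ell^2)$ unit circles meeting $R$, so
this round leaves it uncovered with probability at least $\rho/2$. A point not in
$P\cup\{c_1,\dots,c_h\}$ is on at least $r+1-3h-2|P|=r-O(r/\ell^2)$ candidates. So this
round leaves it uncovered with probability at most $2\rho$, and with probability at
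most $r^{-3}$ if it is in $R$. Therefore, with probability at least $1/2-o(1)$, the
round satisfies ($*$) and the circles selected in the two rounds behave as follows.
\begin{itemize}
\item[(d)] They cover $R$.
\item[(e)] They leave at most $|P|+h+4\rho|S_1|\le4200\,r\ell$ points uncovered.
\item[(f)] Each circle $C$ that is not a switch has a point lying on no switch and
on no selected circle other than $C$.
\end{itemize}
Here (e) uses Markov's inequality and \eqref{S1}. For (f), at least $\Lambda/5$ of the
points of $C$ in (b) are on no switch. By Lemma~\ref{cover}, the other circles of
the second round cover all of these with probability at most
$e^{-\rho\Lambda/20}=r^{-4}$. Fix such a selection.

\step{Sizes}
Let $\cD_0$ consist of the circles of the first round together with one selected
circle on each point of $R$. Form $\cD_0\subset\dots\subset\cD_e$ by adjoining the
remaining selected circles one at a time. Then $S(\cD_j)\cap C(c_i)=P_i$ for all $i$
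and $j$. For $I\subseteq\{1,\dots,h\}$, the set $\cC:=\cD_j\cup\{C(c_i)\mid i\in I\}$
is admissible, and by \eqref{change},
\[
\sigma(\cC)=k_j-\sum_{i\in I}w_i,\qquad\text{where }k_j:=\sigma(\cD_j).
\]
This gives every integer in $[k_j-14\Lambda,k_j]$. By \eqref{change}, (c) and ($*$),
we have $k_j-k_{j+1}\le14\Lambda$. By (c) and \eqref{S1},
$k_0\ge|S_1|-13\Lambda|R|\ge r^2/\ell^4$. By \eqref{size}, (e) and ($*$),
$k_e\le5000\,r\ell$. Now use \eqref{join}.

\step{Maximality}
A switch $C(c_i)\notin\cC$ contains the nonempty subset $P_i$ of $S(\cC)$. Any other
circle not in $\cC$ meets $S(\cC)$ by (f). In view of (a), Lemma~\ref{maximal}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For large $r$, combine Propositions~\ref{large sizes} and~\ref{small sizes}. Then
increase $c$ so that the stated interval is empty for the finitely many remaining
values of $r$.
\end{proof}

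\section{$4$-dimensional partial spreads}\label{dimension 4}

We now look above the interval in Theorem~\ref{main}.

\begin{theorem}\label{stability}
Let $q$ be even, and let $\Sigma$ be a symplectic partial spread of size
$q^2+1-\delta$ in an $\Sp(4,q)$-space, where $\delta\le q^{3/2}/100$. Then there is a
symplectic spread such that the number $s$ of members of $\Sigma$ not in it is at
most $2\delta/q$. If $\Sigma$ is maximal then
\[
sq-s(s-1)\le\delta\le sq .
\]
\end{theorem}

If $\delta<q$ then $\Sigma$ lies in a symplectic spread \cite{BDS,KM}. Hence we may
assume that $\delta\ge q$, and so $q\ge2^{14}$.

The generalized quadrangle of points and t.i.\ lines of $\PG(3,q)$ is self-dual for
even $q$ \cite[3.2.1]{PT}. We therefore replace $\Sigma$ by a \emph{partial ovoid}
$\Omega$: a set of $q^2+1-\delta$ pairwise non-perpendicular points. Spreads correspond
to \emph{ovoids}, which meet every t.i.\ line exactly once.

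There are $v:=(q+1)(q^2+1)$ points, $v$ planes and $v$ t.i.\ lines, and each point is
on $\theta:=q^2+q+1$ lines. The lines that are not t.i.\ are \emph{hyperbolic}. They
fall into $q^2(q^2+1)/2$ pairs $\{L,L^\perp\}$, and at most one line of each pair
meets $\Omega$.

Call a line \emph{defective} for a set $X$ of points if it is t.i.\ and meets $X$ in
an even number of points, or is hyperbolic and meets $X$ in an odd number of
points. Let $e(X)$ be the number of such lines.

\begin{lemma}\label{counts}
{\rm(i)} Every line has at most $\delta/q+2$ points in $\Omega$.

{\rm(ii)} $e(\Omega)\le\delta\theta+\delta^2$.

{\rm(iii)} If $L$ is defective for $\Omega$ then $L^\perp\cap\Omega=\emptyset$.
\end{lemma}

\begin{proof}
(i) Suppose that $|L\cap\Omega|=i$. The planes $x^\perp$, $x\in L$, cover the space.
Such a plane contains one point of $\Omega$ if $x\in\Omega$, and at most $q+1$
otherwise. Thus $q^2+1-\delta\le i+(q+1-i)(q+1)$, as required. (This argument also
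applies to an ovoid, with $\delta=0$.)

(ii) Exactly $\delta(q+1)$ t.i.\ lines miss $\Omega$. For a pair of hyperbolic lines
put $i:=|(L\cup L^\perp)\cap\Omega|$. The pair contains one defective line if $i$ is
odd and none otherwise, hence at most $(i-2)^2$. Summing over the pairs gives
$\sum i=q^2|\Omega|$ and $\sum i(i-1)=|\Omega|(|\Omega|-1)$, so that
$\sum(i-2)^2=\delta q^2+\delta(\delta-1)$.

(iii) If $L$ is t.i.\ then $L^\perp=L$ misses $\Omega$. If $L$ is hyperbolic then it
meets $\Omega$, so that $L^\perp$ does not.
\end{proof}

Let $\Omega_0$ be an elliptic quadric whose tangent lines are the t.i.\ lines. The
defective lines for $X$ are exactly the lines meeting the symmetric difference
$X\sd\Omega_0$ in an odd number of points. We can therefore apply the results of
Sz\H onyi and Weiner in Appendix~\ref{odd appendix} to the defective lines in any
plane.

\begin{lemma}\label{dichotomy}
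If a point is on exactly $t$ defective lines for a set $X$, then
$t(q^2+1-t)\le e(X)$.
\end{lemma}

\begin{proof}
Sum the inequality of Lemma~\ref{odd lines}(i) over all planes on the point. The
left sides count the pairs consisting of a defective and a non-defective line on
the point, and so add up to $t(\theta-t)$. The right sides add up to
$(e(X)-t)+(q+1)t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
1. \emph{Correcting $\Omega$}:
Start with $X=\Omega$, so that $e(X)\le2\delta q^2$ by Lemma~\ref{counts}(ii). Whenever
a point $x$ is on $t>(q^2+1)/2$ defective lines, replace $X$ by $X\sd\{x\}$. By
Lemma~\ref{dichotomy} we then have $t\ge q^2+1-4\delta$, so that $e(X)$ drops by
$2t-\theta\ge2q^2/3$. The process therefore ends with a set
\[
X=\Omega\sd D,\qquad|D|\le3\delta .
\]
For this set let $t(x)$ and $t(\pi)$ be the numbers of defective lines on a point $x$
and in a plane $\pi$. Both have average $a:=e(X)/(q^2+1)\le2\delta$. By
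Lemma~\ref{dichotomy}, $t(x)\le2a$ for all $x$.

\smallskip
2. \emph{$X$ has no defective lines}:
Suppose that $a>0$. Two lines are concurrent if and only if they are coplanar, so
\[
\sum_\pi t(\pi)^2=\sum_xt(x)^2\le2a^2v .
\]
By the Cauchy--Schwarz inequality, $t(\pi)>0$ for at least $v/2$ planes. At most $v/8$
planes have $t(\pi)>8a$, and at most $v/8$ contain more than $8|D|/q$ points of $D$.
Hence there are at least $v/4$ planes $\pi$ such that
\[
0<t(\pi)\le16\delta\quad\text{and}\quad|\pi\cap D|\le24\delta/q .
\]
By Lemma~\ref{odd lines}(ii), each of these has a point $x_\pi$ lying on at most
$32\delta/q$ non-defective lines of $\pi$. A point $x$ serves as $x_\pi$ for at most
$\sqrt q$ planes. For, two planes share only one line, so $\lceil\sqrt q\,\rceil$ such
planes would give $t(x)\ge\sqrt q\,(q+1-32\delta/q-\sqrt q)>4\delta$. Thus,
\begin{equation}\label{many}
\text{there are more than $q^{5/2}/4$ different points $x_\pi$.}
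\end{equation}

Consider such a point $x=x_\pi$ that is not in $\Omega\cup D$. As $L$ ranges over the
lines of $\pi$ on $x$, the lines $L^\perp$ cover the plane $x^\perp$. All but at most
$56\delta/q$ of these lines $L$ are defective for $X$ and miss $D$, and hence are
defective for $\Omega$. By Lemma~\ref{counts}(i),(iii),
\[
|x^\perp\cap\Omega|\le(56\delta/q)(\delta/q+2)\le q/10 .
\]
Then $x$ is on at least $9q/10$ of the $\delta(q+1)$ t.i.\ lines missing $\Omega$, and
there are at most $2\delta q$ points with that property. Consequently the number of
points $x_\pi$ is at most $|\Omega|+|D|+2\delta q\le2q^2+q^{5/2}/50$. This contradicts
\eqref{many}.

\smallskip
3. \emph{$X$ is an ovoid}:
By Step 2, every line having exactly one point in $D$ is defective for $\Omega$. Thus
$|D|(\theta-|D|)\le\delta\theta+\delta^2$, and since $|D|\le3\delta$ we obtain
\begin{equation}\label{D small}
|D|-\delta\le10\delta^2/\theta\le q/1000 .
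\end{equation}
In particular, $|X|\le q^2+1+q/1000$.

Suppose that distinct points $x,y\in X$ are perpendicular. Each of the $q^2$
hyperbolic lines on $x$ has a second point in $X$, which is not in $x^\perp$. Each of
the $q$ hyperbolic lines of $x^\perp$ on $y$ also has a second point in $X$. This gives
the contradiction $|X|\ge q^2+q+2$. Thus $X$ is a partial ovoid, and by Step 2 it
meets every t.i.\ line.

\smallskip
4. \emph{Sizes}:
Let $s:=|\Omega-X|$. Then $|X-\Omega|=\delta+s$ and $|D|=\delta+2s$, so that
$s\le q/2000$ by \eqref{D small}. Let $W$ be the union of the sets $x^\perp\cap X$ for
$x\in\Omega-X$. Each of these sets has $q+1$ points. Two of them share at most two
points, by Lemma~\ref{counts}(i) for the ovoid $X$. Hence
\[
s(q+1)-s(s-1)\le|W|\le s(q+1).
\]
Since $W\subseteq X-\Omega$, we have $\delta\ge sq-s(s-1)\ge sq/2$. If $\Omega$ is maximal
then $W=X-\Omega$, and so $\delta\le sq$.
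\end{proof}

\begin{corollary}\label{gaps}
Consider the sizes of maximal symplectic partial spreads of an $\Sp(4,q)$-space
with $q$ even.
\begin{itemize}
\item[\rm(i)] No multiple of $q$ that is at least $q^2+1-q^{3/2}/100$ is a size. Hence
the term $cr^{3/2}$ in Theorem~{\rm\ref{main}} cannot be replaced by $o(r^{3/2})$.
\item[\rm(ii)] If $q\ge2^{16}$ then the four largest sizes are $q^2+1$, $q^2-q+1$,
$q^2-2q+3$ and $q^2-2q+1$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) In the theorem $0\le sq-\delta\le s^2\le q/2500$, so that
$\delta\not\equiv1\pmod q$.

(ii) The theorem applies when $\delta\le2q$, and then $s\le2$. If $s\le1$ then
$\delta=sq$. If $s=2$ then the two sets making up $W$ intersect in the points of $X$ on
a hyperbolic line, hence in $0$ or $2$ points. Thus $\delta$ is $2q$ or $2q-2$. The
sizes other than $q^2+1$ occur by Example~\ref{concentric} and
\cite[Theorem~9.1]{Ka} (see also \cite{CDFS}).
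\end{proof}

\section{$\Sp(2n,q)$-spaces and nets}

The cosets of the members of a partial spread of size $Q+1-\delta$ in $\F_q^{2n}$,
where $Q=q^n$, are the lines of a net of order $Q$ and deficiency $\delta$. For
$\cC=\{C(0)\}$ the net of $\Sigma(\cC)$ lies in an affine plane of order $r^2$, since
the subspaces $[y=\lambda\bar x]$ with $N(\lambda)=1$ complete $\Sigma(\cC)$ to a
non-symplectic spread. The next result shows that, for even $q$, the size in
\cite[Theorem~3.1]{Ka} is optimal among examples having this property.

\begin{proposition}\label{nets}
Let $\Sigma$ be a symplectic partial spread of size $q^n+1-\delta$ in an
$\Sp(2n,q)$-space with $q$ even. Then $\Sigma$ lies in a symplectic spread if either
\begin{itemize}
\item[\rm(i)] $\delta<q^{n/2}$ and the net of $\Sigma$ lies in an affine plane of order
$q^n$, or
\item[\rm(ii)] $8\delta^3\le3q^n$.
\end{itemize}
\end{proposition}

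\begin{proof}
Let $V$ be the space and $f$ its form, and assume that $\delta\ge1$.

(i) A \emph{transversal} is a set of $Q$ vectors no two of which are joined in the
net. Since $Q>(\delta-1)^2$, there are at most $\delta Q$ transversals \cite{Br}. Hence
the transversals are exactly the new lines of the plane. Let $Y$ be one of them
containing $0$. Its translates are transversals, so its stabilizer $H$ in $V$ has
order at least $Q/\delta>1$. If $y\in Y$ then the lines $Y$ and $Y+y$ both contain
$y+H$, and so coincide. Thus the $\delta$ new lines on $0$ are subgroups of $V$.

Let $\varphi\colon\F_q\to\F_2$ be nonzero and additive, and let $\perp$ refer to the
nondegenerate form $\varphi\circ f$. For $Y$ as above and $X\in\Sigma$ we have
$Y^\perp\cap X=(Y+X)^\perp=0$. Then $Y^\perp$ is a new line on $0$, so that $Y$ is
either t.i.\ or nondegenerate for $\varphi\circ f$.

For a quadratic form $\kappa\colon V\to\F_2$ polarizing to $\varphi\circ f$, put
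$G(Y):=\sum_{y\in Y}(-1)^{\kappa(y)}$. If $Y$ is t.i.\ then $G(Y)$ is $0$ or $|Y|$, and
if $Y$ is nondegenerate then $G(Y)=\pm|Y|^{1/2}$. The sum of $G$ over all $Q+1$ lines
on $0$ is $G(V)+Q\equiv0\pmod Q$. Hence its sum over the nondegenerate ones is a
multiple of $Q$ of absolute value at most $\delta\sqrt Q<Q$, and so is $0$. On the
other hand, each $G(Y)$ has average $1$ as $\kappa$ varies. Therefore no line on $0$ is
nondegenerate.

Since $\varphi$ was arbitrary, $f(Y,Y)=0$ for each new line $Y$ on $0$. Then the
$\F_q$-span of $Y$ is t.i., and so equals $Y$.

(ii) By Metsch's theorem \cite{Me}, the net lies in an affine plane of order $Q$ if
$3Q>8\delta^3-18\delta^2+8\delta+4$. Now use (i).
\end{proof}

This use of quadratic forms is in the spirit of the parity argument of M\"uller and
Nagy \cite{MN} concerning sharply transitive subsets of symplectic groups.

\section{Concluding remarks}

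We have made no attempt to optimize the constant in Theorem~\ref{main}. Its proof
requires $r$ to be very large, so the theorem says nothing about the small spaces
that have been searched by computer.

In dimension $4$ a maximal symplectic partial spread has more than $q$ members,
since a t.i.\ line meets only $q^2+q$ others. Thus, when $m=1$ the lower end of our
interval is within a factor $O(\log q)$ of the best possible one. When in addition
$q$ is even, Theorem~\ref{main} and Corollary~\ref{gaps} show that the first integer
above $cq\log q$ that is not a size is $q^2-\Theta(q^{3/2})$.

We have not proved that the upper end is sharp when $q$ is odd or $m>1$, and we make
no such claim for the lower end when $m>1$. Our constructions need the subfield $E$,
and so do not apply in dimensions $\equiv2\pmod4$. Finally, can the hypothesis about
an affine plane be dropped from Proposition~\ref{nets}(i)?

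\appendix

\section{Choosing the families $\cO_\beta$}\label{orbits appendix}

We use the notation of Section~\ref{large}. Lemma~\ref{orbits} rests on the
following standard second moment estimate.

\begin{lemma}\label{half}
Let $w\colon E^*\to[0,1]$. For all but at most $2r^{3/4}$ elements $\beta\in E^*$,
\[
\sum_{s:\ \cO_\beta\text{ meets }Z_s}w(s)=\frac12\sum_{s\in E^*}w(s)+O(r^{7/8}).
\]
\end{lemma}

\begin{proof}
For an additive character $\psi$ of $F$ let
$\hat\Gamma(\psi):=\sum_{x\in\Gamma}\psi(x)$. A nonzero element of $F$ is a difference
of two elements of $\Gamma$ in at most two ways, so that
$\sum_\psi|\hat\Gamma(\psi)|^4\le3r^2(r+1)^2$. The group $\Gamma$ acts semiregularly on
the nontrivial characters and preserves $\hat\Gamma$. Hence
$|\hat\Gamma(\psi)|^2\le2r^{3/2}$ for $\psi\ne1$.

Put $w(0):=0$ and $\Phi(b):=\sum_{a\in C(b)}w(N(a))$. The average $\Phi_0$ of $\Phi$
over $F$ is $\sum_sw(s)+O(1)$. By Parseval's identity,
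$\sum_b(\Phi(b)-\Phi_0)^2\le2r^{3/2}r^2$. Since $\Phi(b)$ depends only on
$\beta=N(b)$, we have $|\Phi(b)-\Phi_0|\le r^{7/8}$ for all but at most $2r^{3/4}$
values $\beta\in E^*$.

For $b\ne0$ the reflection $a\mapsto\bar ab/\bar b$ preserves $C(b)$ and every $Z_s$,
and fixes at most two points of $C(b)$. Thus $|C(b)\cap Z_s|$ is $0$ or $2$ for all
but at most two $s$, and the left side in the lemma is $\Phi(b)/2+O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{orbits}]
Choose the $\beta_i$ one at a time, letting $\nu$ refer to those already chosen.
Consider three functions: $2^{-\nu}$, and the characteristic functions of
$\{s\in A_0\mid\nu(s)=0\}$ and $\{s\in B_0\mid\nu(s)=0\}$. Inductively, each has sum at
least $3^{-t_1}r/5=r^{1-o(1)}$. Choose a new element $\beta\ne0,1$ for which
Lemma~\ref{half} holds for all three. Adjoining it multiplies the three sums by
$3/4+o(1)$, $1/2+o(1)$ and $1/2+o(1)$, respectively.
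\end{proof}

\section{Odd lines in planes: background}\label{odd appendix}

The following facts are due to Sz\H onyi and Weiner \cite{SW}, who obtained a
sharper form of (ii). We include a short proof of what we need. A line is
\emph{odd} or \emph{even} according to the size of its intersection with a given set
$X$ of points of $\PG(2,q)$, where $q$ is even.

\begin{lemma}\label{odd lines}
Suppose that there are exactly $\omega$ odd lines.
\begin{itemize}
\item[\rm(i)] If a point is on exactly $u$ odd lines then $u(q+1-u)\le\omega$.
\item[\rm(ii)] If $0<\omega\le q^{3/2}/2$ then some point is on at most $2\omega/q$ even
lines.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $0<u<q+1$, and take an even line on the point as the line at
infinity. The symmetric difference of two lines meets every line evenly. By adding
such sets to $X$ modulo $2$, we can arrange that $X$ consists of affine points
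$(a,b)$. For $y\in\F_q$ let $I_y$ be the set of $z$ for which the line $b+ay=z$ is
odd. Choose coordinates so that the given point is the direction $y=0$; then
$|I_0|=u$.

Consider the polynomial matrix
\[
H(Y):=\Big(\sum_{(a,b)\in X}(b+aY)^{i+j}\Big)_{0\le i,j<u}.
\]
Its determinant has degree at most $u(u-1)$. In characteristic $2$ we have
$H(y)=V_yV_y^{\rm T}$ for the Vandermonde matrix $V_y=(z^i)_{0\le i<u,\,z\in I_y}$.
Hence $\det H(0)\ne0$. Moreover $H(y)$ has rank at most $|I_y|$, so that $\det H$
vanishes at $y$ to order at least $u-|I_y|$. Thus $\sum_y(u-|I_y|)\le u(u-1)$, and
$\omega\ge\sum_y|I_y|\ge u(q+1-u)$.

(ii) Let $u$ be the largest number of odd lines on a point. Counting along an odd
line gives $\omega\le1+(q+1)(u-1)$, so that $u\ge\sqrt q$ by (i). If $u\le(q+1)/2$ then
(i) gives $\omega>q^{3/2}/2$. Hence $u>q/2$, and $q+1-u\le\omega/u\le2\omega/q$.
\end{proof}

\end{document}
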